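\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\half}{\tfrac12}

\title{Uniform polyhedra in ordinary space\\ and Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A skeletal polyhedron is uniform if its faces are regular polygons and its symmetry group is
vertex-transitive. We prove that the problem of classifying the discrete uniform polyhedra in
$\BE^3$ contains every Diophantine problem over the rationals. For each system of polynomial
equations with integer coefficients there is a finite map $\CM$ such that the uniform polyhedra
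whose quotient by translations is $\CM$ yield, through fixed rational functions of the cosines of
their angles, precisely the rational solutions of the system. In particular, the uniform polyhedra
with a given quotient need not fall into finitely many rationally parametrized families, and
deciding whether there are any is equivalent to Hilbert's tenth problem over $\BQ$.
\end{abstract}

\section{Introduction}
\label{intro}

The polyhedra of this paper are the skeletal polyhedra of Gr\"unbaum~\cite{gr}, that is, discrete
structures in ordinary space $\BE^3$ made of points, line segments and polygons, where the polygons
may be skew. A polyhedron is {\em uniform\/} if its faces are regular polygons and its symmetry group
is transitive on the vertices. The Archimedean solids are uniform, and so are all regular and all
chiral polyhedra.

Several classes of uniform polyhedra are completely known. The finite ones with planar faces were
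listed by Coxeter, Longuet-Higgins \& Miller~\cite{clm} (see Skilling~\cite{sk} for completeness),
and the regular ones by Gr\"unbaum~\cite{gr} and Dress~\cite{dr}. Schulte~\cite{s1,s2} showed that
the chiral polyhedra form six families, each with two integer or real parameters. These families
are organized by what remains after the translations have been factored out; for the three
helix-faced families this is a tetrahedron, a cube or an octahedron. The classification of all
uniform polyhedra in $\BE^3$ is an open problem, towards which many new examples have been
constructed (see Schulte \& Williams~\cite{sw} and Schulte \& Sk\'acel~\cite{ss}).

We show that the infinite uniform polyhedra admit no enumeration like that of the chiral ones. Given
polynomial equations in $n$ unknowns with integer coefficients, we construct a finite map $\CM$ and
rational functions $\pi_1,\ldots,\pi_n$ of the cosines of the angles between edges, with the
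following property. As $P$ runs through {\em all\/} uniform polyhedra whose quotient by translations
is $\CM$, the point $(\pi_1,\ldots,\pi_n)$ runs through exactly the rational solutions of the
equations (Theorem~\ref{main}). The map has one vertex, its faces are triangles and hexagons, and
it carries no metrical data. It follows that a single quotient can require infinitely many
rationally parametrized families, and that the existence of a uniform polyhedron with a given
one-vertex quotient is a problem equivalent to Hilbert's tenth problem over $\BQ$. A negative
solution of the latter has been announced in~\cite{oa}; none of our numbered results depends on it.

Universality theorems over the reals are known for point configurations (Mn\"ev~\cite{mn}) and for
planar, spherical and polyhedral linkages (Kempe~\cite{ke}, Kapovich \& Millson~\cite{km},
Kourganoff~\cite{ko}, Miranda~\cite{mi}). The connection between rational point configurations and
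Hilbert's tenth problem is due to Sturmfels~\cite{st}. Like these authors we assemble a computation
from small parts, but three new restrictions apply. An edge lies in only two faces, no two edges at a
vertex may coincide, and discreteness rules out the square roots that linkages normally introduce. We
meet them by cutting holes in a flexible mesh. Meshes of the kind we use are known as isogonal, or of
Voss type (see Izmestiev~\cite{iz}, and Nawratil~\cite{na} for skew faces), and the description of
motions by products of linear quaternion polynomials follows Heged\"us, Schicho \&
Schr\"ocker~\cite{hss}.

Section~\ref{bano} translates the problem into one about unit vectors. The rigid and the flexible
parts are built in Sections~\ref{blocks} and~\ref{meshes}, and are assembled into polyhedra in
Section~\ref{linkages}. The main theorem is proved in Section~\ref{arith}, and its consequences are
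drawn in Section~\ref{conseq}.

\section{Basic notions}
\label{bano}

A {\em polyhedron\/} $P$ in $\BE^3$ consists of distinct points, line segments and polygons, called
vertices, edges and faces, such that the edge graph and all vertex-figures are connected, each edge
lies in exactly two faces, and each compact set meets only finitely many faces (see \cite[\S 2]{ss}
or \cite[Section~7E]{ms}). The vertices of a polygon are distinct, but as usual the edges of $P$ need
not be disjoint as point sets. All faces considered here are finite. A polygon is {\em regular\/} if
its symmetry group is flag-transitive. The group $T(P)$ of translational symmetries of $P$ acts
freely on the vertices, edges and faces, and we call the map $P/T(P)$ the {\em quotient\/} of $P$.

A {\em pattern\/} consists of finitely many letters, called {\em edges}, and finitely many cyclic
words of length at least $3$ in the signed letters $\pm e$, called {\em faces}, such that each letter
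occurs once or twice altogether. An edge which occurs once is {\em free}. The {\em link\/} of a
pattern is the graph on the signed letters with an arc $\{-e,f\}$ for each place where $f$ follows
$e$ in a face. Its nodes have valency $2$, except that those of free edges have valency $1$. Thus a
{\em one-vertex map\/} on a closed surface is given by a pattern without free edges whose link is a
single cycle.

A {\em realization\/} of a pattern assigns a unit vector to each edge, in such a way that
\begin{itemize}
\item each face becomes the sequence of edge vectors of a regular polygon;
\item distinct edges receive non-parallel vectors;
\item the vectors generate a discrete subgroup $\Lambda$ of $\BE^3$.
\end{itemize}
We denote an edge and its vector by the same symbol.

\begin{lemma}
\label{dict}
The realizations of a one-vertex map $\CM$ correspond to the uniform polyhedra $P$ with unit edges
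and a vertex at the origin, taken together with an isomorphism $P/T(P)\cong\CM$.
\end{lemma}

\begin{proof}
Given $P$, the vertex-set is the discrete group $T(P)$, and the signed letters correspond to the
neighbors of the origin, which are distinct. Hence we have a realization. Conversely, given a
realization, take $\Lambda$ as vertex-set, and take the translates by $\Lambda$ of its segments and
polygons as edges and faces. Distinct signed letters have distinct vectors, and the link has no
repeated arc, so distinct faces of $\CM$ give distinct translation classes of polygons. Hence each
edge lies in exactly two faces, and each vertex-figure is isomorphic to the link. The remaining
conditions are clear, and $T(P)=\Lambda$.
\end{proof}

Our realizations will lie in the rational vector space
\[ V:=\{(\sqrt3\,\xi_1,\xi_2,\xi_3)\mid \xi_1,\xi_2,\xi_3\in\BQ\}, \]
whose set of unit vectors we denote by $\Omega$. If $x,y\in V$, then $x\cdot y\in\BQ$ and
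$\sqrt3\,x\times y\in V$. Hence a linear isometry which takes two non-parallel vectors of $V$ into
$V$ preserves $V$. We say that a vector {\em avoids\/} a set $Z$ if it is parallel to no member of
$Z$; throughout, $Z$ stands for an arbitrary finite set of unit vectors.

For a unit vector $h$ and $u\in\BR\cup\{\infty\}$, let $R_h(u)$ be the rotation about $h$ through the
angle $2\arctan(\sqrt3\,u)$. Mappings act on the left. For finite $u$, this rotation is conjugation
by the quaternion $1+\sqrt3\,uh$, and $y=R_h(u)x$ is characterized by
\begin{equation}
\label{cayley}
y-x=\sqrt3\,u\;h\times(x+y).
\end{equation}
Hence, if $h,x\in\Omega$ are not parallel, then $R_h(u)x\in V$ if and only if
$u\in\BQ\cup\{\infty\}$. Moreover,
\begin{equation}
\label{add}
R_h(u)R_h(v)=R_h\Big(\frac{u+v}{1-3uv}\Big),\qquad R_h(u)R_h(\infty)=R_h\Big(\frac{-1}{3u}\Big).
\end{equation}
The next lemma is the classical relation between the angles of a spherical rhombus.

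\begin{lemma}
\label{rhomb}
Let $b,r$ be unit vectors with $c:=b\cdot r\neq0,\pm1$, and let $x=R_b(u)r$ with $u\neq0$. If
$u=\infty$, then $b$ is the only unit vector $y$ with $y\cdot x=y\cdot r=c$. Otherwise there is
exactly one more, namely $y=R_r(-u')b$ with $u':=1/(3cu)$, and $R_b(u)R_r(u')$ is a half-turn taking
$r$ to $x$ and $b$ to $y$.
\end{lemma}

\begin{proof}
Since $x\neq\pm r$, the only candidates are $b$ and its mirror image in the plane spanned by $x$ and
$r$. If $u=\infty$, then $b$ lies in this plane. Otherwise $(1+\sqrt3\,ub)(1+\sqrt3\,u'r)$ has real
part $1-3cuu'=0$, so $R_b(u)R_r(u')$ is a half-turn and equals its inverse $R_r(-u')R_b(-u)$. It
therefore takes $r$ to $x$ and $b$ to $y:=R_r(-u')b$. Hence $y\cdot x=c=y\cdot r$, and $y\neq b$.
\end{proof}

\section{Blocks and ties}
\label{blocks}

All our hexagons will be written in the form
\[ H(p_0,\ldots,p_5):=(p_0,-p_1,p_2,-p_3,p_4,-p_5), \]
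with six distinct edges. Such a face contributes to the link the arcs
\begin{equation}
\label{hexarcs}
\{-p_0,-p_1\},\ \{p_1,p_2\},\ \{-p_2,-p_3\},\ \{p_3,p_4\},\ \{-p_4,-p_5\},\ \{p_5,p_0\}.
\end{equation}
A regular hexagon in $\BE^3$ is convex, antiprismatic or prismatic (see~\cite{gr}). In the first two
cases opposite edges are parallel, so only the third can occur in a realization of $H$. Then the edge
vectors are permuted cyclically by a rotatory reflection whose negative is a rotation of period $6$.
In other words, $p_0,\ldots,p_5$ are the successive vertices of a convex regular hexagon, in a plane
at some distance $d$ from the origin. Conversely, any six such unit vectors with $0<d<1$ give a
prismatic hexagon. Each of the numbers
\begin{equation}
\label{shape}
p_j\cdot p_{j+2}=\half(3d^2-1),\qquad p_j\cdot p_{j+3}=2d^2-1
\end{equation}
determines $d$. We are interested in the case $d=\half$, when the $p_j$ are congruent to the vectors
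\begin{equation}
\label{std}
\bar p_j:=\big(\tfrac{\sqrt3}2\cos\tfrac{j\pi}3,\ \tfrac{\sqrt3}2\sin\tfrac{j\pi}3,\ \half\big)\in\Omega .
\end{equation}
Note that $\bar p_j+\bar p_{j+3}=(0,0,1)$ for each $j$.

A {\em frame\/} is the image of $(k_0,k_1,k_2,k_3):=(\bar p_0,\bar p_2,\bar p_3,\bar p_4)$ under a
linear isometry, and its {\em orientation\/} is the determinant of this isometry. Any three members
of a frame are independent and determine the fourth. With $c_i:=k_i\cdot k_{i+1}$ (indices
modulo~$4$) we have
\begin{equation}
\label{gram}
c_0=c_3=-\tfrac18,\quad c_1=c_2=\tfrac58,\quad k_0\cdot k_2=-\half,\quad k_1\cdot k_3=-\tfrac18 .
\end{equation}

A {\em block\/} is a pattern with eleven edges and the three faces
\[ H(\eta p_0,\ldots,\eta p_5),\qquad H(p_0',p_1,p_2',p_3',p_4',p_5),\qquad (p_0',p_3',-z'), \]
where $\eta=\pm1$. The {\em sign\/} $\eta$ affects the link but not the realizations, and will not be
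specified until Section~\ref{linkages}. The free edges $(e_0,e_1,e_2,e_3):=(p_0,p_2,p_3,p_4)$ are the
{\em hinges\/} of the block. The other free edges $p_2',p_4',z'$ are {\em spare}.

\begin{lemma}
\label{block}
{\rm (a)} In every realization of a block the hinges form a frame.\\
{\rm (b)} The block has a realization in $V$ with hinges $k_0,\ldots,k_3$.\\
{\rm (c)} Its link consists of the arcs $\{-\eta e_1,-\eta e_2\}$ and $\{\eta e_2,\eta e_3\}$, and of
paths which have an end at a node of a spare edge.
\end{lemma}

\begin{proof}
(a) The triangle gives $p_0'\cdot p_3'=-\half$. By \eqref{shape}, the second hexagon has $d=\half$.
Then $p_1\cdot p_5=-\frac18$, so the first also has $d=\half$.

(b) Put $p_j=\bar p_j$, and let $p_j'$ and $z'$ be the mirror images of $p_j$ and $(0,0,1)$ in the
plane spanned by $p_1$ and $p_5$. Measure angles in the $\xi_1\xi_3$-plane from the $\xi_3$-axis, and
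let $\psi:=\arctan(\sqrt3/2)\approx40.9^\circ$. Five of the edges lie in this plane, at the angles
$\pm60^\circ$, $2\psi$ and $2\psi\mp60^\circ$. The other six form three pairs of mirror images in it,
with projections at the angles $\psi$, $-\psi$ and $3\psi$. Hence no two are parallel.

(c) By \eqref{hexarcs}, the last two faces give the five paths
\[ (p_1,p_2'),\quad(-p_1,-p_0',p_3',p_4'),\quad(p_5,p_0',z'),\quad(-p_5,-p_4'),\quad(-p_2',-p_3',-z'). \]
The first face gives the two stated arcs, and joins each of $\pm p_1,\pm p_5$ to a node of a hinge.
\end{proof}

Call $x,y\in\Omega$ {\em neighbors}, written $x\sim y$, if $x\cdot y=\half$. A {\em walk\/} is a
sequence in which successive vectors are neighbors. If $x\sim y$, then the neighbors of $x$ are the
vectors $R_x(u)y$ with $u\in\BQ\cup\{\infty\}$. Two distinct vectors have at most two common
neighbors.

\begin{lemma}
\label{detour}
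Let $a,a'$ be distinct neighbors of $x$. Then there are pairwise non-parallel vectors
$r,b,b'\in\Omega$ avoiding $Z$ such that $r\sim x$ and $a\sim b\sim r\sim b'\sim a'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rhomb}, for all but finitely many neighbors $r$ of $x$, the pairs $a,r$ and $a',r$ have
common neighbors $b\neq x$ and $b'\neq x$. The formula in that lemma shows that $b$ depends
injectively on $a$ for fixed $r$, and by symmetry also on $r$ for fixed $a$. Thus $b\neq b'$, and all
but finitely many choices of $r$ make the three vectors avoid $Z$. They are pairwise non-parallel
because $b\sim r\sim b'$.
\end{proof}

The second small pattern will serve to dispose of free edges. A {\em tie\/} has the faces
\[ H(p_0,\ldots,p_5),\qquad(p_1,p_4,-z),\qquad(p_5,p_2,-z), \]
and its {\em ends\/} are $x:=p_0$ and $y:=-p_3$. No other edge is free. By \eqref{std}, any two
neighbors are the ends of a realization in $V$. The link consists of the two paths
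\[ (p_0,p_5,z,p_1,p_2,-p_5,-p_4,-z,-p_2,-p_3),\qquad(-p_0,-p_1,p_4,p_3). \]
A {\em chain\/} is a sequence of ties in which the second end of each is the first end of the next.
If its extreme ends are $x$ and $y$, then its link consists of one path from $x$ to $y$ and one from
$-x$ to $-y$.

\begin{lemma}
\label{chain}
Let $x,y\in\Omega$ be non-parallel vectors joined by a walk of length $l$. Then the chain of $15l-6$
ties has a realization in $V$ with ends $x,y$ whose other edges avoid $Z$.
\end{lemma}

\begin{proof}
First let $l=1$. Put $u':=2/(3u)$ and $J(u):=R_x(u)R_y(u')$. Take fixed realizations of three ties,
with ends $(x,y)$, $(y,x)$ and $(x,y)$, and move them by $R_x(u)$, $J(u)$ and $R_y(-u')$,
respectively. By Lemma~\ref{rhomb} they now form a chain from $x$ to $y$. In the cyclic sequence $I$,
$R_x(u)$, $J(u)$, $R_y(-u')$, consecutive terms differ by a variable rotation about $x$ or $y$, under
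which only the vectors on the axis have a constant image. Opposite terms differ by one of the
half-turns $J(\pm u)$. The axis $ux+u'y+\frac{2}{\sqrt3}\,x\times y$ of $J(u)$ does not stay in a
plane as $u$ varies, so no unit vector has a constant image under $J(u)$. Hence the edges other than
$x,y$ are non-constant rational functions of $u$, and no two are identically parallel. All but
finitely many rational $u$ will do.

In general, first replace each step of the walk by three steps, as above. Each of the $l-1$ old inner
vertices now lies between two distinct vectors, and we bypass it by Lemma~\ref{detour}. The result is
a walk of length $5l-2$. We may take its vertices to be pairwise non-parallel and its inner vertices
to avoid $Z$. Finally, apply the case $l=1$ to each step in turn, always adding to $Z$ the vectors
already used.
\end{proof}

\section{Flexible meshes}
\label{meshes}

A hinge can belong to only two blocks, and its direction cannot be used a second time. We therefore
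arrange that the vectors with which we compute are not edges at all, but are the hinges of blocks
missing from a mesh.

Call the squares of the plane tessellation $\{4,4\}$ {\em cells}, and speak of their {\em sides\/}
and {\em corners}. Label the vertical grid lines alternately $0$ and $2$, and the horizontal ones
alternately $1$ and $3$. The {\em mesh\/} on a finite set of cells is the pattern with one block for
each cell, in which the hinge $e_i$ is identified with the side labelled $i$. Thus the blocks of
adjacent cells share one hinge.

Define the odd functions
\[ \mu_0(w):=w,\qquad \mu_1(w):=\mu_3(w):=\frac8{3w},\qquad \mu_2(w):=-\frac w5 . \]
By \eqref{gram},
\begin{equation}
\label{mu}
\mu_i(w)\,\mu_{i+1}(w)=-1/(3c_i).
\end{equation}
Give the cells signs $\varepsilon_A=\pm1$ as on a chessboard. For real $t\neq0$ there are linear
isometries $g_A=g_A(t)$, one of which may be prescribed, such that
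\begin{equation}
\label{stdpos}
g_B=g_A\,R_{k_i}(\mu_i(\varepsilon_At))\quad\mbox{whenever $A,B$ share a side labelled $i$.}
\end{equation}
In fact, the condition is symmetric in $A$ and $B$, and the product of the four rotations around a
corner is the square of a half-turn, by \eqref{mu} and Lemma~\ref{rhomb}. Moving the block of
Lemma~\ref{block}(b) by $g_A$, for each cell $A$, gives a {\em standard position\/} with parameter
$t$.

\begin{lemma}
\label{move}
Let $A\neq B$ be cells, and let $v,v'$ be unit vectors with $g_A(t)v=g_B(t)v'$ for infinitely many
$t$. Then $A$ and $B$ share a side, labelled $i$ say, and $v=v'=\pm k_i$.
\end{lemma}

\begin{proof}
Go from $A$ to $B$ by $m$ horizontal steps followed by $n$ vertical steps, without turning back. Let
$q(t)$ be the corresponding product of quaternions $1+\sqrt3\,\mu_j(\pm t)k_j$. Then $q(t)v'=vq(t)$
for all complex $t\neq0$, where we regard complex quaternions as $2\times2$ matrices.

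Suppose $m\geq1$, and let $i$ be the label of the first side crossed. The first $m$ factors of $q(t)$
are alternately $X=1+fk_i$ and $Y=1+\rho fk_{i+2}$, where $f=\sqrt3\,\mu_i(\varepsilon_At)$ and
$\rho=\frac15$ or $5$. Choose $t_0$ so that $f^2=-1$. There $X=2E$, where $E$ is a projection onto an
eigenline of $k_i$. The component of $k_{i+2}$ orthogonal to $k_i$ anticommutes with $k_i$, so
\[ EYE=(1+\rho\,k_i\cdot k_{i+2})E\neq0 . \]
Hence the product of the first $m$ factors has the same image as $E$. The other factors are
invertible at $t_0$, since a factor with label $0$, $1$, $2$ or $3$ is singular only for $3t^2=-1$,
$-64$, $-25$ or $-64$, respectively. Thus the image of $q(t_0)$ is an eigenline of $k_i$, and it is
invariant under $v$. The real quaternion $vk_i-k_iv$ is then singular, and so is zero. Therefore
$v=\pm k_i$.

If $n\geq1$, the same argument with the vertical steps taken first (and $\rho=-1$) gives $v=\pm k_1$
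or $\pm k_3$. Hence one of $m,n$ is zero. If the other exceeded $1$, we could cancel the first factor
of $q(t)$, which commutes with $v$, and conclude that also $v=\pm k_{i+2}$. Thus $m+n=1$, and the
lemma follows.
\end{proof}

Lemma~\ref{move} has two consequences. First, for all but finitely many rational $t$, the standard
position is a realization of any given mesh. Second, if $g_A$ is kept fixed for a cell $A$ outside
the mesh, then every edge which is not a side of $A$ is a non-constant rational function of $t$.

For the converse we must exclude that adjacent blocks are mirror images. Call a cell {\em inner\/} if
it belongs to the mesh together with the eight cells around it.

\begin{lemma}
\label{orient}
In a realization in $V$ of a mesh, let $A$ be an inner cell which is adjacent both horizontally and
vertically to an inner cell. Then the frames of the four cells adjacent to $A$ have the same
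orientation as that of $A$.
\end{lemma}

\begin{proof}
First let $A$ be any inner cell, and move its frame to $(k_0,\ldots,k_3)$. The cell across side $i$
has $e_i=k_i$, and we can write its hinges $e_{i\pm1}$ as $R_{k_i}(\mu_i(w_i^\pm))\,k_{i\pm1}$. The
four sides at a corner of $A$ are distinct vectors forming a rhombus. Hence, by Lemma~\ref{rhomb} and
\eqref{mu}, the $w_i^\pm$ are non-zero rational numbers with
\begin{equation}
\label{corner}
w_i^+=w_{i+1}^- .
\end{equation}

Let $S(A)$ be the set of labels of the sides of $A$ across which the orientation changes. If
$i\notin S(A)$, then $w_i^+=w_i^-$. If $i\in S(A)$, then the angle of the rotation for $e_{i+1}$ is
that for $e_{i-1}$ diminished by $2\phi_i$, where $\phi_i$ is the angle from $k_{i-1}$ to $k_{i+1}$
about $k_i$. The rotation through $-2\phi_i$ is $R_{k_i}(m_i)$ with
\[ m_i=\frac{\det(k_{i-1},k_i,k_{i+1})}{\sqrt3\,(k_{i-1}\cdot k_{i+1}-c_{i-1}c_i)},\qquad
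(m_0,\ldots,m_3)=\big(-4,-\tfrac89,-\tfrac4{11},-\tfrac89\big). \]
Write $[a,b;c,d]$ for the mapping $w\mapsto(aw+b)/(cw+d)$. Then \eqref{add} gives $w_i^+=N_i(w_i^-)$
for $i\in S(A)$, where
\[ N_0=[1,-4;12,1],\quad N_1=N_3=[9,64;-3,9],\quad N_2=[55,100;-12,55]. \]
By \eqref{corner}, the product of the $N_i$ with $i\in S(A)$, in cyclic order, has a rational fixed
point. Hence its discriminant $(a-d)^2+4bc$ is a square. This fails for a single $N_i$. Reversing the
order of the factors does not affect the existence of a fixed point, because $w\mapsto-w$ conjugates
each $N_i$ to its inverse. So the labels $1$ and $3$ may be interchanged, and the following table
covers all sets with at least two elements.
\[
\begin{array}{|l|l|l|r|}
\hline
S(A)&\mbox{product}&&\mbox{discriminant}\\ \hline
\{1,3\}&N_1^2&[-37,384;-18,-37]&\mbox{negative}\\
\{1,2\}&N_2N_1&[15,340;-21,-21]&\mbox{negative}\\
\{1,2,3\}&N_1^2N_2&[-511,1340;-42,-295]&\mbox{negative}\\
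\{0,1\}&N_1N_0&[111,4;15,3]&11904\\
\{0,1,2\}&N_2N_1N_0&[585,40;-39,9]&325536\\
\{0,1,3\}&N_1^2N_0&[653,76;-66,5]&399840\\
\{0,1,2,3\}&N_1N_2N_1N_0&[71,24;-54,-1]&0\\
\{0,2\}&N_2N_0&[1255,-120;648,103]&1008^2\\ \hline
\end{array}
\]
The numbers $11904$, $325536$ and $399840$ are divisible by $3$ but not by $9$, so only the last two
rows remain. If $S(A)=\{0,1,2,3\}$, then $w_0^-=-\frac23$. But $R_{k_0}(-\frac23)k_3=k_1$ by
\eqref{cayley}, so two distinct edges would have the same vector. Thus $S(A)$ is empty or is
$\{0,2\}$. In the latter case $(w_0^-,w_0^+)=(\frac53,-\frac19)$ or $(\frac19,-\frac53)$, and hence
\begin{equation}
\label{signs}
w_3^\pm>0>w_1^\pm .
\end{equation}

Now let $A'$ and $B$ be inner cells adjacent to $A$ horizontally and vertically, respectively, and
suppose that $S(A)=\{0,2\}$. Then $S(A')$ is not empty, so $S(A')=\{0,2\}$. The fourth cell at the
common corner of $A,A',B$ therefore has the orientation of $A'$, while $B$ has that of $A$. Hence
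$S(B)=\{0,2\}$ as well. However, the rotations leading from $A$ to $B$ and from $B$ to $A$ are
inverse, so their common side has opposite parameters in the two cells. This contradicts
\eqref{signs}.
\end{proof}

A {\em port of type $i$\/} is a triple $(e_j)_{j\neq i}$ of signed edges. It is {\em proper\/} in a
realization if it can be completed, by a vector $e_i$, to a frame $(e_0,\ldots,e_3)$. We then call
$e_i$ the {\em axis\/} of the port, and give the port the orientation of this frame. The axis is a
fixed rational linear combination of the three edges.

For a rectangle $D$ of cells, let $D^*$ consist of the four rings of cells surrounding $D$, without
$D$ itself. We need three patterns.
\begin{itemize}
\item A {\em joint of type $i$\/} is the mesh on $D^*$, where $D$ consists of two cells with a common
side labelled $i$. The other sides of these two cells form two ports of type $i$.
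\item A {\em shaft of type $i$\/} consists of three such joints in series, the second port of each
being identified with the first port of the next. Two ports remain.
\item A {\em cross\/} is the mesh on $D^*$ and the four corner cells of $D$, where $D$ is a
$3\times3$ square. It has one port of each type $i$, formed by the other three sides of the cell
which meets the central cell in side $i$.
\end{itemize}

\begin{lemma}
\label{sound}
{\rm (a)} In a realization in $V$ of a joint or a shaft, the two ports are proper and have the same
axis and the same orientation.\\
{\rm (b)} If the ports of a realization in $V$ of a cross are proper, then their axes form a frame,
and each port has the orientation of this frame.
\end{lemma}

\begin{proof}
Number the rings of $D^*$ from the inside. The cells of the second and third rings are inner, so
Lemma~\ref{orient} applies to each cell of the second. Hence all cells of the first two rings have
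the same orientation. Across any side shared by two of them, \eqref{stdpos} therefore holds with some
$t$ depending on the side. As in \eqref{corner}, the four sides at a corner on the closed curve
between these two rings have the same $t$, which is finite and non-zero. Each side in question has
such a corner, so the two rings are in a standard position. This proves (a).

For (b), let $e$ be an edge of a port which is a side of a corner cell of $D$. At the end of $e$ on
the boundary of $D$ there meet four sides $e,x,y,x'$, in cyclic order. The last three belong to the
first ring and so have their standard values. Since the port is proper and the corner cell has a
frame, $e$ has the same scalar products with $x$ and $x'$ as $y$ has; and $e\neq y$. By
Lemma~\ref{rhomb} there is only one such vector, so $e$ has its standard value too. Hence the ports
are in standard position, and their axes form the frame of the central cell.
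\end{proof}

\begin{lemma}
\label{complete}
{\rm (a)} Suppose the ports of a shaft are assigned six pairwise non-parallel vectors of $\Omega$, so
that they are proper with the same axis and orientation. Then this assignment extends to a
realization in $V$ whose other edges avoid $Z$.\\
{\rm (b)} Each frame in $V$ is the frame of axes of a realization in $V$ of a cross, with proper
ports, all of whose edges avoid $Z$.
\end{lemma}

\begin{proof}
Part (b) follows from Lemma~\ref{move}, because no side of the central cell is an edge of the cross.
For (a), let $x$ be the axis. Take for the two intermediate ports the images of the first port under
$R_x(\alpha)$ and $R_x(\alpha')$, and put each joint in the standard position determined by its
ports. All edges are rational functions of $(\alpha,\alpha')$. By Lemma~\ref{move}, the new edges of
the first joint are non-constant and depend on $\alpha$ only, those of the third are non-constant and
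depend on $\alpha'$ only, and the remaining edges of the second depend on both variables. By the same
lemma, no two edges of one joint are identically parallel. Hence every rational point
$(\alpha,\alpha')$ outside finitely many algebraic curves will do.
\end{proof}

\section{From linkages to polyhedra}
\label{linkages}

By a {\em linkage\/} we mean a finite system of equations $x\cdot y=\pm\half$ in unknown vectors,
some of which are {\em marked}, such that the graph formed by the equations is connected and has at
least one edge. A {\em solution\/} is one in $\Omega$ for which the marked unknowns are pairwise
non-parallel. Note that an unknown may occur in any number of equations, and that unmarked unknowns
may take equal values.

\begin{theorem}
\label{simul}
From a linkage $\CL$ one can construct a one-vertex map $\CM$, with triangles and hexagons as faces,
and for each unknown $x$ a rational linear combination $\hat x$ of edges of $\CM$, with the following
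properties.\\
{\rm (a)} Every realization of $\CM$ is congruent to one in $V$, and in a realization in $V$ the
vectors $\hat x$ form a solution of $\CL$.\\
{\rm (b)} Every solution of $\CL$ arises in this way.
\end{theorem}

\begin{proof}
For each unmarked unknown $x$ we first add three marked unknowns $y$, with the equations
$x\cdot y=\half$. Every solution extends to the larger linkage, so we may assume that this has been
done.

We begin with a pattern for one equation. Take two crosses, and join their ports of type $1$ by a
shaft, and likewise their ports of type $3$. Call the result a {\em bar}. If its four remaining ports
are proper, then by Lemma~\ref{sound} the frames of the two crosses agree in two members and in
orientation, so they are equal. Hence the two ports of type $0$ have a common axis $x$, the two ports
of type $2$ have a common axis $y$, and $x\cdot y=-\half$. To obtain $x\cdot y=\half$ instead, rename
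each port $(e_1,e_2,e_3)$ of type $0$ as $(-e_3,-e_2,-e_1)$. This reverses the axis and preserves the
orientation, since the half-turn about the $\xi_2$-axis takes $(k_0,k_1,k_2,k_3)$ to
$(-k_0,-k_3,-k_2,-k_1)$.

For each equation of $\CL$, in $x$ and $y$ say, take two bars of the appropriate kind. In one of
them assign the ports of type $0$ to $x$ and those of type $2$ to $y$, and in the other do the
opposite. Now fix an unknown $x$ and a type $i\in\{0,2\}$, and let
$\Pi_1,\Pi_1',\ldots,\Pi_m,\Pi_m'$ be the ports of type $i$ assigned to $x$, with $\Pi_j,\Pi_j'$ in
the same bar. Join $\Pi_j'$ to $\Pi_{j+1}$ by a shaft for $j<m$, and attach a further shaft to each
of $\Pi_1$ and $\Pi_m'$. If $x$ is marked, attach a block to the far port of the shaft at $\Pi'_m$,
by identifying the port with the hinges $e_j$, $j\neq i$. Its hinge $e_i$ is a new edge $e_x$, and we
use the same edge $e_x$ for $i=0$ and $i=2$. The result is a connected pattern $\CM_0$. Let $\hat x$
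be the axis of the port $\Pi_1$ of type $0$.

Next we choose the signs of the blocks so that the link of $\CM_0$ has no cycle. Hinges $e_1,e_3$ are
only ever identified with hinges $\pm e_1,\pm e_3$, and these identifications arrange the blocks in
columns. No column is closed, since each maximal vertical run of cells in a joint or cross reaches
the outer boundary, where its hinge is free. The two arcs named in Lemma~\ref{block}(c) use one node
of $e_1$ and one node of $e_3$. Proceeding along each column, choose the signs so that successive
blocks use opposite nodes of their common hinge. By Lemma~\ref{block}(c), a cycle could contain only
the named arcs, because the spare edges are free. But each of these arcs now has a node which lies in
no other. Hence there is no cycle.

It remains to close up the pattern. Add to the link an auxiliary arc $\{e,-e\}$ for each free edge
$e$. This produces a union of cycles, each containing an auxiliary arc. Attaching a triangle
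$(e,f,f')$ with new edges $f,f'$ to a free edge $e$ replaces one auxiliary arc by a path containing
two. In this way we obtain a pattern $\CM_1$ in which each cycle has at least two auxiliary arcs and
their total number is even. Now, joining two free edges $e$ and $\pm f$ by a chain of ties replaces
their auxiliary arcs by paths from $e$ to $\pm f$ and from $-e$ to $\mp f$. If the two arcs lay in
distinct cycles, these are merged. If they lay in the same cycle, then for one choice of sign it
remains a single cycle. So we can first merge all cycles, and then join the remaining free edges in
pairs, to obtain a one-vertex map $\CM$.

We must still specify the lengths of the chains. In a realization of $\CM_1$ in $V$, all hexagons
have $d=\half$. Thus the vectors $p_j$ of a hexagon have the common neighbor $p_0+p_3$. In a triangle
$(e,f,f')$ we have $e\sim-f$, and if $e\sim r$, then $e\sim r\sim r-e\sim-e$. Since $\CM_1$ is
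connected, we can therefore find, for any two signed edges, a number $l$ such that they are joined by
a walk of length $l$ in every realization in $V$. For their chain we use $15l-6$ ties.

We now prove (a). In a realization of $\CM$, move the frame of one block to $(k_0,\ldots,k_3)$. The
discrete group $\Lambda$ then contains a basis of $V$, so $\Lambda\subset V$. Every port of a cross
is also a port of a shaft, and hence is proper. By Lemma~\ref{sound}, all ports of type $i$ assigned
to $x$ have the same axis $x^{(i)}$, and each equation in $x,y$ is satisfied by $x^{(0)},y^{(2)}$ and
by $x^{(2)},y^{(0)}$. If $x$ is marked, then $x^{(0)}=e_x=x^{(2)}$, and these vectors are pairwise
non-parallel because they are distinct edges. If $x$ is not marked, then $x^{(0)}$ and $x^{(2)}$ have
three distinct marked neighbors in common, so again they are equal. Hence the $\hat x$ form a
solution.

For (b), start with a solution, and give each edge $e_x$ the value of $x$. We realize the other parts
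one at a time, always with $Z$ the set of vectors already used as edges. For each bar there is a
positively oriented frame in $V$ which gives its ports the required axes, and we realize both crosses
with this frame by Lemma~\ref{complete}(b). The blocks at the edges $e_x$, and the far ports without a
block, are given positive orientation and the required axis, and are rotated about it until their
other edges avoid $Z$. Then the shafts can be inserted, by Lemma~\ref{complete}(a). Each additional
triangle can be rotated about its edge $e$ in the same way. Finally, Lemma~\ref{chain} provides the
chains.
\end{proof}

\section{Arithmetic on a circle}
\label{arith}

In this section we encode polynomial equations by linkages. The first step is to express inequations.
Negatives of unknowns may be used freely, since both signs are allowed in the equations.

\begin{lemma}
\label{neq}
A linkage which contains the conditions $a\sim x$ and $a'\sim x$ can be enlarged so that a solution
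extends to the larger linkage if and only if $a\neq a'$.
\end{lemma}

\begin{proof}
Add marked unknowns $r,b,b'$ with the conditions of Lemma~\ref{detour}. By that lemma, solutions with
$a\neq a'$ extend. If $a=a'$, then $x,b,b'$ are common neighbors of $a'$ and $r$. When $x$ and $a'$
are marked, these three are distinct and $a'\neq r$, which is impossible. This settles the case in
which the common neighbor and one of the two vectors to be compared are marked.

In general, use this case to impose in addition $x\neq b$ and $x\neq b'$ (with common neighbor $r$),
and $a\neq r$ (with common neighbor $b$). These conditions can be met, by Lemma~\ref{detour}, and
they again rule out $a=a'$.
\end{proof}

Let $z\in\Omega$ have a neighbor, and let $C$ be the set of all its neighbors. Each $r\in C$ gives a
coordinate $u\mapsto R_z(u)r$ on $C$. By \eqref{add} these coordinates make $C$ a projective line
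over $\BQ$. Define the projectivity $\Gamma_r$ of $C$ by
\[ \Gamma_r\big(R_z(u)r\big):=R_z(-u/8)\,r . \]
We say that $\Gamma_r$ {\em applies\/} to all points of $C$ except its fixed points $r$ and $z-r$.

\begin{lemma}
\label{gear}
A linkage which makes $r,x,y$ neighbors of $z$ can be enlarged so that a solution extends if and only
if $\Gamma_r$ applies to $x$ and $y=\Gamma_r(x)$.
\end{lemma}

\begin{proof}
Put $b_0:=z$, $b_1:=r$ and $b_3:=-z$, and add an unknown $b_2$ with $b_1\sim b_2\sim b_3$. Then
$|b_2-r+z|^2=0$, so $b_2=r-z$. With $b_4:=-r$ we have $b_j=R_{b_{j+1}}(\infty)b_{j+2}$ for
$j=0,1,2$. Put $x_0:=x$ and $x_3:=-y$, and add unknowns $x_1,x_2$ with the conditions
\[ x_j\sim b_j,\quad x_j\sim x_{j+1},\quad x_j\neq b_{j+1},\quad x_{j+1}\neq b_j\qquad(j=0,1,2), \]
as Lemma~\ref{neq} permits. If $x_j=R_{b_j}(u)b_{j+1}$, then by Lemma~\ref{rhomb} and \eqref{add} the
conditions say that $u\neq0,\infty$ and
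\[ x_{j+1}=R_{b_{j+1}}\Big(\frac{-2}{3u}\Big)b_j=R_{b_{j+1}}(u/2)\,b_{j+2}. \]
Thus $x=R_z(u)r$ leads to $y=-R_{-z}(u/8)(-r)=R_z(-u/8)r$.
\end{proof}

At the point $x=R_z(u)r$, the derivative of $\Gamma_r$ with respect to arc length is $-1/\beta(u)$,
where
\[ \beta(u):=\frac{64+3u^2}{8(1+3u^2)}=\frac{11+21\,x\cdot r}4 . \]
Now fix $a\in C$, and use the coordinate $s\mapsto R_z(1/s)a$, in which $a$ is $\infty$ and $z-a$ is
$0$. Call a product $g=\Gamma_{r'}\Gamma_r$ {\em admissible\/} if $\Gamma_r$ applies to $a$,
$\Gamma_{r'}$ applies to $a':=\Gamma_r(a)$, and $g(a)=a$. Then $g$ is an affine function of $s$. Its
{\em slope\/} is the reciprocal of its derivative at $a$, and so is the positive rational number
\begin{equation}
\label{slope}
\lambda(g)=\tfrac1{16}(11+21\,a\cdot r)(11+21\,a'\cdot r').
\end{equation}

\begin{lemma}
\label{slopes}
For each rational $u\neq0$ there is an admissible product of slope $\beta(u)^2$. Moreover, there are
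two admissible products which do not commute.
\end{lemma}

\begin{proof}
Choose $r$ with $a=R_z(u)r$, and let $\sigma$ be the reflection of $C$ which interchanges $a$ and
$a'=\Gamma_r(a)$. Since $\sigma\Gamma_r\sigma=\Gamma_{\sigma r}$, the product
$g:=\Gamma_{\sigma r}\Gamma_r=(\sigma\Gamma_r)^2$ is admissible, and its slope is $\beta(u)^2$.

Now take $u=1$. Then $\lambda(g)\neq1$, so $g$ has just one fixed point besides $a$, and this point
is also fixed by $\sigma\Gamma_r$. It is not $z-a$, because $\Gamma_r(z-a)=R_z(\frac1{24})r$ whereas
$\sigma(z-a)=z-a'=R_z(\frac83)r$. The conjugate of $g$ by the reflection $s\mapsto-s$ of $C$ is
therefore an admissible product with a different fixed point, and does not commute with $g$.
\end{proof}

The parameter $u^2$ can be recovered from two slopes. In fact,
\[ \beta(u)+\frac1{\beta(8u)}=\frac{65}8,\qquad
\beta(u)-\frac1{\beta(8u)}=\frac{63}8\cdot\frac{1-3u^2}{1+3u^2}, \]
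and multiplying these equations shows that the function
\[ \varphi(\lambda,\lambda'):=\frac{4095-64(\lambda-1/\lambda')}{4095+64(\lambda-1/\lambda')} \]
satisfies
\begin{equation}
\label{recover}
\varphi\big(\beta(u)^2,\beta(8u)^2\big)=3u^2 ,
\end{equation}
with non-zero denominator. We now have all the ingredients for our main result.

\begin{theorem}
\label{main}
From polynomials $f_1,\ldots,f_m\in\BZ[X_1,\ldots,X_n]$ one can construct a one-vertex map $\CM$,
with triangles and hexagons as faces, and rational functions $\pi_1,\ldots,\pi_n$ over $\BQ$ of the
cosines of the angles between its edges, with the following property. The mapping
$\pi=(\pi_1,\ldots,\pi_n)$ is defined on every uniform polyhedron in $\BE^3$ with quotient $\CM$, and
its set of values on these polyhedra is
\[ \{\xi\in\BQ^n\mid f_1(\xi)=\cdots=f_m(\xi)=0\}. \]
\end{theorem}

\begin{proof}
As in Lemma~\ref{dict}, a polyhedron comes with an identification of its quotient with $\CM$. For
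indeterminates $\lambda=(\lambda_1,\ldots,\lambda_{4n})$, define
\[ \pi_j(\lambda):=\varphi(\lambda_{4j-3},\lambda_{4j-2})-\varphi(\lambda_{4j-1},\lambda_{4j}). \]
Let $\Delta$ be the product of the $2n$ denominators occurring here, and put
$F_l:=\Delta^{\deg f_l}f_l(\pi_1,\ldots,\pi_n)$, discarding any $f_l$ which is zero. Then $\Delta$
and the $F_l$ are Laurent polynomials in $\lambda$ with integer coefficients.

Take symbols $g_1,\ldots,g_{4n+2}$, and let $g_0$ be the commutator of the last two. For a Laurent
polynomial $F=\sum_\nu n_\nu\lambda^\nu$ with integer coefficients, form the word
\[ W_F:=\prod_\nu\big(g^\nu g_0(g^\nu)^{-1}\big)^{n_\nu},\qquad
g^\nu:=g_1^{\nu_1}\cdots g_{4n}^{\nu_{4n}}. \]
If the $g_j$ are affine functions with slopes $\lambda_j$, then $g_0$ is a translation
$s\mapsto s+\tau$, and $W_F$ is the translation by $\tau F(\lambda)$.

Now consider the following conditions on a vector $z$ and its neighbors $a$, $p$, $r_j$, $r_j'$:
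\begin{equation}
\label{system}
\begin{array}{c}
g_j:=\Gamma_{r_j'}\Gamma_{r_j}\mbox{ is admissible}\quad(j=1,\ldots,4n+2),\\[.04in]
W_\Delta(p)\neq p,\qquad W_{F_l}(p)=p\quad(l=1,\ldots,m).
\end{array}
\end{equation}
Expand each word in the $\Gamma_{r_j}^{\pm1}$ and $\Gamma_{r_j'}^{\pm1}$, introduce an unknown for
each successive image of $a$ or $p$, and require that each factor applies at its point. By
Lemmas~\ref{neq} and~\ref{gear}, all this is expressed by a linkage $\CL$.

In a solution of $\CL$, let $\lambda_j\in\BQ$ be the slope of $g_j$. The inequation in \eqref{system}
shows that $p\neq a$, $\tau\neq0$ and $\Delta(\lambda)\neq0$. The equations then give
$F_l(\lambda)=0$. Hence $\pi(\lambda)$ is defined and is a common rational zero of the $f_l$.

Conversely, let $\xi$ be such a zero. Write $\xi_j=3u_j^2-3v_j^2$ with non-zero rationals $u_j,v_j$;
this is possible, since $u_j+v_j$ can be given any non-zero value. By Lemma~\ref{slopes} and
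\eqref{recover} we can choose admissible products with $\Delta(\lambda)\neq0$, $\pi(\lambda)=\xi$ and
$\tau\neq0$. Then \eqref{system} holds for every $p\neq a$. The successive images of $p$ depend
bijectively on $p$, so for all but finitely many $p$ every factor applies. Thus we have a solution of
$\CL$.

Finally, let $\CM$ be the map obtained from $\CL$ by Theorem~\ref{simul}. By \eqref{slope}, each
$\lambda_j$ is a polynomial over $\BQ$ in the scalar products of the edges of $\CM$. The theorem now
follows from Theorem~\ref{simul} and Lemma~\ref{dict}.
\end{proof}

Note that the polyhedra in Theorem~\ref{main} have only two shapes of face, the equilateral triangle
and the prismatic hexagon with $d=\half$. Both are forced by the combinatorics of $\CM$.

\section{Families and decidability}
\label{conseq}

We conclude with the consequences for the classification problem. Call a set of realizations of a map
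a {\em rational family\/} if the cosines of the angles between edges are given by real rational
functions of parameters which range over a Zariski-dense subset of some $\BR^k$. This allows real,
rational or integer parameters, with exceptional values removed. The chiral polyhedra of
\cite{s1,s2} are parametrized in this manner.

\begin{corollary}
\label{nofam}
There is a one-vertex map $\CM$ such that the uniform polyhedra with quotient $\CM$ cannot be covered
by finitely many rational families.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the elliptic curve $X_2^2=X_1^3-2$, which has infinitely many rational
points. On a rational family, $\pi$ induces a rational mapping from an affine space to this curve,
and every such mapping is constant.
\end{proof}

Recall that {\em Hilbert's tenth problem over $\BQ$\/} asks for an algorithm which decides whether a
polynomial with integer coefficients has a rational zero.

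\begin{theorem}
\label{h10}
The problem of deciding whether a given one-vertex map is the quotient of a uniform polyhedron in
$\BE^3$ is equivalent, under many-one reductions, to Hilbert's tenth problem over $\BQ$. This remains
true for maps whose faces are triangles and hexagons.
\end{theorem}

\begin{proof}
One reduction is Theorem~\ref{main}. For the other, observe that a closed polygon with distinct
vertices and edge vectors $e_1,\ldots,e_k$ is regular if and only if $e_i\cdot e_j$ depends only on
$i-j$ modulo $k$. In a realization, the edges have integer coordinates with respect to a suitable
basis of $\BE^3$. Once these coordinates are fixed, regularity of the faces and equality of the edge
lengths are homogeneous linear conditions over $\BQ$ on the Gram matrix of the basis. If they have a
positive definite solution, they have a rational one. Hence the map has a realization if and only if
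an explicit system of polynomial equations and inequalities, in the coordinates and the Gram matrix,
is solvable over $\BQ$. By the four-square theorem this system can be turned into a single equation.
\end{proof}

The main theorem of the preprint~\cite{oa} states that Hilbert's tenth problem over $\BQ$ has a
negative solution. Granted that theorem, no algorithm decides which finite maps are quotients of
uniform polyhedra in ordinary space.

It is the regularity of the faces which causes this behavior. If we drop it, and allow edges of
different lengths, then the only equations on the edge vectors say that the faces close up. These are
linear, so the polyhedra with a given one-vertex quotient are the affine images of those given by the
rational points of a Zariski-open subset of a vector space.

Our methods say nothing about the finite uniform polyhedra with skew faces, whose enumeration remains
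open. They also leave open whether Theorem~\ref{main} has an analogue for uniform polyhedra with
planar faces, or for those without self-intersections.

\end{document}
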